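\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ggo}{\mathfrak g}\newcommand{\kg}{\mathfrak k}\newcommand{\mg}{\mathfrak m}
\newcommand{\lgo}{\mathfrak l}\newcommand{\pg}{\mathfrak p}\newcommand{\sg}{\mathfrak s}
\newcommand{\tg}{\mathfrak t}\newcommand{\zg}{\mathfrak z}
\newcommand{\ag}{\mathfrak a}\newcommand{\bg}{\mathfrak b}
\newcommand{\sug}{\mathfrak{su}}\newcommand{\sog}{\mathfrak{so}}\newcommand{\spg}{\mathfrak{sp}}
\newcommand{\SU}{\mathsf{SU}}\newcommand{\SO}{\mathsf{SO}}\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\G}{\mathsf G}\newcommand{\F}{\mathsf F}\newcommand{\E}{\mathsf E}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\tca}{\mathcal T}\newcommand{\bca}{\mathcal B}
\newcommand{\fca}{\mathcal F}\newcommand{\dca}{\mathcal D}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Id}{Id}\DeclareMathOperator{\diag}{diag}

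\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The existence problem for left-invariant Lorentzian Einstein metrics on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a compact simple Lie group admits a left-invariant Lorentzian Einstein metric if and only if its dimension is greater than three. We also obtain such metrics on all but finitely many compact semisimple Lie groups.
\end{abstract}

\section{Introduction}

Compact Lie groups have long served as a testing ground for the Einstein equation. In Riemannian signature, the basic existence results date from the 1970s. Jensen~\cite{Jen73} and D'Atri--Ziller~\cite{DZ79} rescaled the bi-invariant metric along subgroups and thereby produced a second Einstein metric on every compact simple group of dimension greater than three. See~\cite[Chapters~7 and~9]{Bss} for background.

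Let $G$ be a compact connected simple Lie group. We are concerned with the equation
\begin{equation}\label{Ein}
\Ric(g)=\lambda g,
\end{equation}
where $\lambda\in\RR$ and $g$ is a left-invariant metric of signature $(-,+,\ldots,+)$. Lorentzian left-invariant metrics exist on every $G$, and~\eqref{Ein} is a determined algebraic system. However, none of these metrics is bi-invariant, so there is no obvious solution.

Gibbons, L\"u and Pope~\cite{GLP11} looked for Einstein metrics on $\SU(3)$, $\SO(5)$, $\G_2$ and several of their quotients. They found solutions of various indefinite signatures and drew attention to the fact that none was Lorentzian. Later, Coquereaux~\cite{Coq21} discovered a Lorentzian solution on $\SU(3)$ by computer algebra. As far as we know, the existence question has remained open for every other compact simple Lie algebra of rank at least two. For related results, see~\cite{DG14} on indefinite Einstein metrics near the Killing form and~\cite{RF26} on compact homogeneous Ricci-flat Lorentzian manifolds.

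We settle this question completely. Our main result, Theorem~\ref{main}, says that~\eqref{Ein} has a left-invariant Lorentzian solution if and only if $\dim G>3$, and that one may then take $\lambda>0$. The proof does not rely on a computer.

Making a Killing direction timelike cannot produce a solution with $\lambda>0$; see Remark~\ref{rem_Kil}. We therefore start from a symmetric pair, rescale along the subgroup as in~\cite{Jen73,DZ79}, and give two parts of the isotropy module different lengths. The timelike direction interchanges these parts. A parameter $t$ measures the difference in length, and one of the Einstein equations says that the two parts have equal Ricci eigenvalues. The timelike direction dominates this equation when $t$ is small, while the spacelike directions dominate it when $t$ is larger. A degree argument then yields a solution in between.

Section~\ref{sec_metrics} introduces the metrics we use and disposes of the three-dimensional case. In Section~\ref{sec_eq}, we derive the Einstein equations and analyse them on the ideals of the isotropy algebra. Section~\ref{sec_ex} proves existence, one family of groups at a time, and ends with the classification. Section~\ref{sec_ss} deals with semisimple groups.

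\section{Left-invariant metrics on compact simple Lie groups}\label{sec_metrics}

Let $B$ be the Killing form of the Lie algebra $\ggo$ of $G$, and set $Q=-B$. A left-invariant metric of any signature has the form $g=Q(A\,\cdot,\cdot)$ for an invertible $Q$-symmetric operator~$A$. Take a $Q$-orthonormal eigenbasis $(e_i)$ of $A$ with eigenvalues $a_i$, and put $c_{ijk}=Q([e_i,e_j],e_k)$. Then
\begin{equation}\label{Ric}
4\Ric(g)(e_i,e_l)=\sum_{j,k}c_{ijk}c_{ljk}\,\frac{a_ia_l-(a_j-a_k)^2}{a_ja_k}.
\end{equation}
For positive $a_i$, this follows from~\cite[7.38]{Bss}. It holds in every signature because both sides are rational in the~$a_i$. It is equally valid on any compact Lie algebra with an invariant inner product~$Q$. Throughout the paper, $\Lambda=4\lambda$.

\begin{proposition}\label{prop_su2}
If $\dim G=3$, every left-invariant Einstein metric on $G$ is a multiple of~$Q$.
\end{proposition}

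\begin{proof}
By~\eqref{Ric}, equation~\eqref{Ein} implies $(a_i-a_j)(a_i+a_j-a_k)=0$ whenever $\{i,j,k\}=\{1,2,3\}$. If $a_1\ne a_2$, then $a_3=a_1+a_2\ne a_1$. Hence $a_2=a_1+a_3$, which gives $a_1=0$, a contradiction.
\end{proof}

\begin{remark}\label{rem_Kil}
Suppose $a_1$ is the only negative eigenvalue of $A$. If $\ad(e_1)$ commutes with $A$, then~\eqref{Ric} gives $\Ric(g)(e_1,e_1)>0$. This rules out~\eqref{Ein} with $\lambda\ge0$.
\end{remark}

Consider a symmetric decomposition $\ggo=\kg\oplus\mg$ with $\dim\mg=2d$ and a traceless $Q$-symmetric involution $h$ of~$\mg$. In products and traces, an element $X\in\kg$ stands for the operator $\ad(X)|_\mg$. Let $\kg=\bigoplus_i\kg_i$ be a $Q$-orthogonal decomposition into subspaces. Assume $\kg_i$ lies in an ideal of $\kg$ whose Killing form is $\kappa_iB$. Set
\[
\mu_i=1-\kappa_i,\qquad \omega_i=\frac{\mu_i\dim\kg_i}d.
\]
Writing $X_i$ for the components of $X\in\kg$, we have $\tr X^2=-\sum_i\mu_i|X_i|^2$. The Casimir operator of $\kg$ on $\mg$ is $-\frac12\Id$, so $\sum_i\omega_i=1$. The constants $\kappa_i$ can be read off from the root systems; see~\cite{DZ79} or, for the dual non-compact pairs,~\cite[Section~3]{AGP20}.

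We call the decomposition \emph{adapted} to $h$ if there are constants $\phi_i$ such that
\begin{gather}
\sum_aE_a^2=-\frac{\omega_i}2\Id,\qquad \sum_aE_ahE_a=-\frac{\omega_i}2(1-2\phi_i)h,\label{A1}\\
\tr(XhXh)=-\sum_i\mu_i(1-2\phi_i)|X_i|^2,\label{A2}\\
\tr(hX^2)=0.\label{A3}
\end{gather}
Here, $(E_a)$ is a $Q$-orthonormal basis of $\kg_i$, and $X\in\kg$ is arbitrary. Suppose every $\kg_i$ commutes or anticommutes with $h$, and set $\phi_i=0$ or $\phi_i=1$ accordingly. Then~\eqref{A2} is automatic, and the first equality in~\eqref{A1} implies the second.

\begin{example}\label{ex_su}
Let $\ggo=\sug(n)$ and $\kg=\zg\oplus\sug(n_1)\oplus\sug(n_2)$, where $n_1+n_2=n$ and $\zg$ is the centre of~$\kg$. Identify $\mg$ with the complex $n_1\times n_2$ matrices, and let $h$ be conjugation. Write $\sug(n_j)=\lgo_j\oplus\pg_j$ with $\lgo_j=\sog(n_j)$. Then $\lgo_j$ commutes with $h$, while $\zg$ and $\pg_j$ anticommute with it. All the Casimir operators are scalar. Condition~\eqref{A3} holds because $hX^2$ is antilinear. Thus, the decomposition is adapted, and
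\[
\kappa_\zg=0,\quad \omega_\zg=\frac1{n_1n_2},\quad \kappa_j=\frac{n_j}n,\quad
\omega_{\lgo_j}=\frac{n_j-1}{2n},\quad \omega_{\pg_j}=\frac{(n_j-1)(n_j+2)}{2n_jn}.
\]
\end{example}

\begin{example}\label{ex_exc}
Let $\ggo$ be exceptional, and let $\sg\cong\sug(2)$ be the subalgebra of a long root. Its normaliser $\kg=\sg\oplus\kg'$ is a symmetric subalgebra, and $\mg^\CC=\CC^2\otimes W$ for a quaternionic $\kg'$-module~$W$; see~\cite{Wol65}. The data are as follows, with $\kappa$ and $\kappa'$ referring to $\sg$ and~$\kg'$.
\[
\begin{array}{c|ccccc}
G&\G_2&\F_4&\E_6&\E_7&\E_8\\ \hline
\kg'&\sug(2)&\spg(3)&\sug(6)&\sog(12)&\mathfrak e_7\\
W&S^3\CC^2&\Lambda^3_0\CC^6&\Lambda^3\CC^6&\CC^{32}&\CC^{56}\\
\kappa&1/2&2/9&1/6&1/9&1/15\\
\kappa'&1/6&4/9&1/2&5/9&3/5
\end{array}
\]
Split $\sg$ into the lines spanned by an orthonormal basis $e_1,e_2,e_3$. Each has $\omega=\kappa/4$, and $\kg'$ has total weight $1-3\kappa/4$. Let $I$ be a multiple of $e_3$ with $I^2=-\Id$ on~$\CC^2$. Below, we choose a unitary operator $J$ on $W$ that commutes with the quaternionic structure and satisfies
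\begin{equation}\label{J}
J^2=-\Id,\qquad \tr_W(JX)=0,\quad X\in\kg'.
\end{equation}
Then $h=I\otimes J$ is a traceless symmetric involution of $\mg$, condition~\eqref{A3} holds, and $e_1,e_2,e_3$ have $\phi=1,1,0$.

For $\E_6$, let $J$ be the Hodge star. For $\E_7$, let it be Clifford multiplication by the volume element of $\RR^6\subset\RR^{12}$. For $\E_8$, let it act by $\pm i$ on the summands of the $\sug(8)$-module $W=\Lambda^2\CC^8\oplus(\Lambda^2\CC^8)^*$. In these cases, there is a symmetric decomposition $\kg'=\lgo\oplus\pg$ with $\lgo=\sog(6)$, $\sog(6)\oplus\sog(6)$ and $\sug(8)$, respectively. The operator $J$ commutes with $\lgo$ and anticommutes with~$\pg$. As $\lgo$ is semisimple,~\eqref{J} follows. The two eigenspaces of $J$ are dual irreducible $\lgo$-modules, so the Casimir operators of $\lgo$ and $\pg$ are scalar. We obtain an adapted decomposition with
\[
\omega_\pg=\tfrac12,\qquad \omega_\lgo=\tfrac38,\ \tfrac5{12},\ \tfrac9{20},\qquad
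\frac{\dim\pg}{2\dim\lgo}=\tfrac23,\ \tfrac35,\ \tfrac59.
\]

For $\G_2$, let $\Gamma<\SU(2)$ be the binary tetrahedral group. For $\F_4$, let $\Gamma=\mathsf{PSU}(3,3)<\Sp(3)$, embedded by its six-dimensional irreducible representation. In both cases, $\Gamma$ acts irreducibly on $\kg'$, and $W$ is the sum of two non-isomorphic, mutually dual irreducible $\Gamma$-modules. For $\F_4$, this follows from the character table in~\cite{Atlas}: $S^2\CC^6$ is irreducible, and $\Lambda^3_0\CC^6$ is the sum of the two non-real representations of dimension~7. Let $J$ act by $\pm i$ on these modules. Then~\eqref{J} holds because $\kg'$ has no invariant vectors.

We keep $\kg'$ as a single summand. If $\varpi$ is the highest weight of $W$, then $\spg(W)\cong S^2W$ is the sum of $(\kg')^\CC$ and the irreducible module of highest weight~$2\varpi$. By~\eqref{J}, $J$ lies in the latter. Expanding $\sum_a[E_a,[E_a,h]]$, we obtain~\eqref{A1}, where $4\phi'$ is the ratio of the Casimir eigenvalues for $2\varpi$ and~$\varpi$. This ratio is $48/15$ for $\G_2$ and $36/15$ for $\F_4$. Thus, $\phi'=\frac45$ and $\phi'=\frac35$, respectively. The form $\tr(XhXh)$ on $\kg'$ is $\Gamma$-invariant, hence proportional to $Q$, and~\eqref{A1} determines the factor. This proves~\eqref{A2}.
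\end{example}

\section{The Einstein equations}\label{sec_eq}

Given $t>0$, choose $x_1,x_2>0$ with $x_1x_2=1$ and $(x_1-x_2)^2=t$. Denote
\[
\sigma=x_1+x_2=\sqrt{4+t},\qquad c=1+\frac t2,\qquad \delta=\frac{x_2^2-x_1^2}2.
\]
Then $\delta^2=t+t^2/4$, and $2+t/5\le\sigma\le2+t/4$ for $t\le5$. Let $A$ act by $x_1$ and $x_2$ on the $(+1)$- and $(-1)$-eigenspaces of $h$, and by an invertible symmetric operator $Y$ on~$\kg$. We write $\Ric_Y$ and $S(Y)$ for the Ricci and scalar curvatures of the metric $Q(Y\cdot,\cdot)$ on~$\kg$.

\begin{theorem}\label{thm_eq}
Suppose the decomposition of $\kg$ is adapted, $Y|_{\kg_i}=y_i\Id$, and $4\Ric_Y=\sum_i\rho_iy_iQ|_{\kg_i}$. Put $c_i=1+(1-\phi_i)t/2$. Then~\eqref{Ein} is equivalent to the system
\begin{align}
\Lambda&=\rho_i+\mu_i\Big(c_iy_i-\frac{\phi_it}{y_i}\Big)\quad\text{for all }i,\label{K}\\
\tca&:=\Lambda-\sigma+\sum_i\omega_ic_iy_i=0,\label{T}\\
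\bca&:=\sum_i\omega_i\Big(\frac{\phi_i}{y_i}+\frac{(1-\phi_i)y_i}2\Big)-\frac1\sigma=0.\label{B}
\end{align}
\end{theorem}

The proof uses the following lemma, which does not require adaptedness. Define quadratic forms on $\kg$ by
\[
\Phi(X)=\tfrac12\tr(XhXh-X^2),\qquad P(X)=-c\tr X^2-\tfrac t2\Phi(X)-\delta\tr(hX^2).
\]

\begin{lemma}\label{lem_Ric}
We have $\Ric(g)(\kg,\mg)=0$ and
\begin{equation}\label{Ric_k}
4\Ric(g)(X,X)=4\Ric_Y(X,X)+P(YX)-t\Phi(X),\qquad X\in\kg.
\end{equation}
If $(E_a)$ is an orthonormal eigenbasis of $Y$ with eigenvalues $y_a$, then $4\Ric(g)|_\mg=Q(R\,\cdot,\cdot)$, where
\begin{equation}\label{Ric_m}
R=2\Id+2\sum_a\Big(\frac{E_aAE_a-AE_aA^{-1}E_aA}{y_a}+y_aE_aA^{-1}E_a\Big).
\end{equation}
\end{lemma}

\begin{proof}
The involution of the symmetric pair is an isometric automorphism, which gives the first claim. Write $X$ in blocks $X_{jk}$ with respect to the eigenspaces of~$h$. Then
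\[
\Phi(X)=|X_{12}|^2+|X_{21}|^2,\qquad P(X)=\sum_{j,k}\frac{|X_{jk}|^2}{x_jx_k}.
\]
Separating the terms of~\eqref{Ric} with $e_j,e_k\in\kg$ from those with $e_j,e_k\in\mg$ yields~\eqref{Ric_k}. If $e_i,e_l\in\mg$, exactly one of $e_j,e_k$ lies in $\kg$ in every non-zero term. Expanding the square and using $\sum_aE_a^2=-\frac12\Id$, we obtain~\eqref{Ric_m}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_eq}]
By~\eqref{A2} and~\eqref{A3}, $\Phi(X)=\sum\mu_i\phi_i|X_i|^2$ and $P(X)=\sum\mu_ic_i|X_i|^2$. Thus, the Einstein equation on $\kg$ is~\eqref{K}. By~\eqref{A1} and~\eqref{Ric_m}, the equation on $\mg$ is
\[
\Lambda=\frac2{x_j}+\sum_i\omega_i\Big(\phi_i\frac{x_j^2-x_k^2}{y_i}-\phi_iy_i-(1-\phi_i)\frac{y_i}{x_j^2}\Big),\qquad\{j,k\}=\{1,2\}.
\]
The mean of these two equalities is~\eqref{T}. The difference of their right-hand sides is $2\sigma(x_1-x_2)\bca$.
\end{proof}

\begin{remark}\label{rem_var}
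Regard $P$ and $\Phi$ as symmetric operators. Since the gradient of $S$ is $-\Ric_Y$, formula~\eqref{Ric_k} shows that the Einstein equation on $\kg$ holds precisely when $Y$ is a critical point of
\[
\fca(Y)=4S(Y)-\tr(PY)-t\tr(\Phi Y^{-1})+\Lambda\log|\det Y|.
\]
Suppose a compact group of $Q$-orthogonal automorphisms of $\kg$ preserves $P$, $\Phi$ and~$Y$. By symmetric criticality~\cite{Pal79}, it then suffices to consider variations invariant under this group.
\end{remark}

For fixed $t$ and $\Lambda$, equations~\eqref{K} decouple over the ideals of~$\kg$. We will solve them using the smaller root $r$ of a quadratic $\alpha y^2-\Lambda y+\beta$ with $\alpha,\beta,\Lambda>0$. If $\beta/y_*+\alpha y_*\le\Lambda$ for some $y_*>0$, then $r$ is real and $\beta/\Lambda\le r\le y_*$. In particular,
\begin{equation}\label{root}
\Lambda^2\ge8\alpha\beta\ \Rightarrow\ r\le1.172\,\frac\beta\Lambda,\qquad
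\Lambda^2\ge\tfrac{16}3\alpha\beta\ \Rightarrow\ r\le\frac{4\beta}{3\Lambda}.
\end{equation}
The root is continuous in the coefficients wherever it is real. Four kinds of ideals occur. In each case, $\kappa$ and $\mu=1-\kappa$ refer to the ideal in question.

\medskip\noindent\emph{The centre.} Equation~\eqref{K} reads $\Lambda=z-t/z$. We take the negative root, so that
\begin{equation}\label{z}
\frac1{|z|}=\frac{\Lambda+|z|}t,\qquad |z|\le\min\Big\{\frac t\Lambda,\sqrt t\Big\}.
\end{equation}

\noindent\emph{An ideal on which $Y=v\Id$.} Here $\rho=\kappa/v$. We let $v$ be the smaller root of
\begin{equation}\label{v}
\mu\big(1+\tfrac12(1-\phi)t\big)v^2-\Lambda v+\kappa-\mu\phi t=0.
\end{equation}

\noindent\emph{An ideal $\lgo\oplus\pg$ as in Examples~\ref{ex_su} and~\ref{ex_exc}.} Let $Y$ equal $sw$ on $\lgo$ and $w$ on $\pg$, and put $e=\dim\pg/(2\dim\lgo)$. The Killing form of $\lgo$ is $(1-e)\kappa B$, so~\eqref{Ric} gives
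\[
w\rho_\lgo=\kappa\Big(\frac{1-e}s+es\Big),\qquad w\rho_\pg=\kappa(2-s).
\]
Let $w$ be the smaller root of
\begin{equation}\label{w}
\mu csw^2-\Lambda w+\kappa\Big(\frac{1-e}s+es\Big)=0.
\end{equation}
Then~\eqref{K} holds on $\lgo$, and it holds on $\pg$ if and only if
\begin{equation}\label{fs}
f_s:=\kappa\,\frac{(1-s)((1+e)s-1+e)}s-\mu\big(t+w^2(cs-1)\big)=0.
\end{equation}
Note that $f_s<0$ at $s=1$.

\begin{lemma}\label{lem_w}
Assume $\frac12\le e\le1$, $t<1$, $\Lambda^2\ge2c$ and $\mu t\le\kappa(5e-1)/6$. For $s\in[\frac23,1]$, the root $w$ is real, $w\le1.27\kappa/\Lambda$ and $sw\le1.172\kappa/\Lambda$. Moreover, $f_s>0$ at $s=\frac23$.
\end{lemma}

\begin{proof}
The constant term $\beta$ in~\eqref{w} satisfies $\beta\le\frac{13}{12}\kappa$ and $s\beta\le\kappa$. As $8\kappa\mu\le2$, the bounds follow from~\eqref{root}. At $s=\frac23$, the first term of $f_s$ is $\kappa(5e-1)/6$, and $cs<1$.
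\end{proof}

\noindent\emph{The ideal $\sg$.} Let $Y=\diag(y_1,y_2,y)$ with $y_1<0<y_2$ and $y>0$. Introduce $\theta$ and $p>0$ by
\[
u:=y_1+y_2=(1-\theta)y,\qquad q:=y_1y_2=-\frac{\kappa p}\mu.
\]
Any $y,p>0$ and $\theta\in\RR$ determine such a $Y$. In the coordinates $(u,q,y)$, the part of $\fca$ belonging to $\sg$ is
\[
\fca_0=\kappa\Big(\frac4y-\frac{(u-y)^2}{qy}\Big)-\mu\Big(u+cy+\frac{tu}q\Big)+\Lambda\log|qy|.
\]
We have $q\,\partial_u\fca_0=2\kappa\theta-\mu(q+t)$. Where this vanishes,
\[
q\,\partial_q\fca_0=\Lambda-\mu u-\frac{\mu y\theta(2-\theta)}p,\qquad
y\,\partial_y\fca_0=\Lambda-\frac{4\kappa}y-\mu cy+\frac{\mu y\theta(2-\theta)}p.
\]
Therefore, for $\nu\in\RR$, the conditions $\partial_u\fca_0=\partial_y\fca_0=0$ and $q\,\partial_q\fca_0=\Lambda\nu$ follow from
\begin{gather}
\mu(1-\theta+c)y^2-\Lambda(2-\nu)y+4\kappa=0,\qquad
p=\frac{\mu y\theta(2-\theta)}{\Lambda(1-\nu)-\mu y(1-\theta)},\label{yp}\\
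f_\theta:=\kappa(2\theta+p)-\mu t=0.\label{ftheta}
\end{gather}
When $\nu=0$, these imply~\eqref{K} on~$\sg$. The parameter $\nu$ will be needed for the orthogonal groups. We use~\eqref{yp} to define $y$, as the smaller root, and~$p$. If each $e_i$ has weight $\kappa/4$, then $\sg$ contributes $\frac\kappa4(1-\theta+c)y$ to $\tca$ and $\frac\kappa8y-H$ to $\bca$, where
\begin{equation}\label{H}
H=\frac{(1-\theta)\big(\Lambda(1-\nu)-\mu y(1-\theta)\big)}{4\theta(2-\theta)}.
\end{equation}

\begin{lemma}\label{lem_s}
Assume
\[
\kappa\le\tfrac25,\quad \Lambda\ge1+\tfrac32\kappa,\quad 0\le\mu t\le\kappa,\quad 0\le\theta\le\tfrac12,\quad 0\le\nu\le\frac{3\kappa^2}{5\Lambda^2}.
\]
Then $\kappa\mu\le\Lambda^2/10$, the root $y$ is real, $y\le10\kappa/(3\Lambda)$, the denominator in~\eqref{yp} is positive, and $p\le\frac13$. If $t>0$, then $f_\theta<0$ at $\theta=0$ and $f_\theta>0$ at $\theta=\frac12$. If $\mu t=\kappa$ and $f_\theta=0$, then $H\le0.3\Lambda$.
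\end{lemma}

\begin{proof}
The first claim follows from $(1+\frac32\kappa)^2-10\kappa\mu=(1-\frac72\kappa)^2$. Since $\mu(1-\theta+c)\le2-\frac32\kappa$, we may take $y_*=10\kappa/(3\Lambda)$ provided
\[
\tfrac45\Lambda^2-\tfrac35\kappa^2-\tfrac{20}3\kappa+5\kappa^2\ge0.
\]
The left-hand side is at least $\frac45-\frac{64}{15}\kappa+\frac{31}5\kappa^2$, which has negative discriminant. Consequently, $\mu y\le\Lambda/3$. As $\kappa/\Lambda\le\frac14$, we have $\nu\le\frac3{80}$ and
\[
0\le p\le\frac{\theta(2-\theta)}{2+\theta-3\nu}\le\frac13.
\]
The signs of $f_\theta$ are now clear. Finally, $2\theta+p=1$ forces $\theta\ge\frac13$, and~\eqref{H} gives $H\le0.3\Lambda$.
\end{proof}

\section{Metrics with positive Einstein constant}\label{sec_ex}

In this section, we solve the equations on every compact simple Lie algebra of rank at least two. The first three families use Section~\ref{sec_eq}. The symplectic algebras require a separate computation.

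\subsection{The topological approach}

We need a version of the Poincar\'e--Miranda theorem~\cite{Mir40} in which each sign condition is imposed only on the zeros of the preceding functions.

\begin{proposition}\label{box}
Let $f_1,\ldots,f_k$ be continuous on $\prod_i[\alpha_i,\beta_i]$. For each $j$, suppose that on the set $\{f_1=\cdots=f_{j-1}=0\}$ the function $f_j$ is positive on one of the two faces where the $j$th coordinate is extremal and negative on the other. Then the $f_j$ have a common zero in the interior.
\end{proposition}

\begin{proof}
Changing signs, assume $f_j$ is negative on the lower face. Deform $f_k$ linearly to the $k$th coordinate minus its midpoint. Then do the same with $f_{k-1}$, and so on. While $f_j$ is being deformed, the hypotheses exclude common zeros on the faces with index at most~$j$. The functions already replaced exclude them on the other faces. Thus, $(f_1,\ldots,f_k)$ has Brouwer degree~1.
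\end{proof}

In each application, we list the variables and the functions in the order in which they enter Proposition~\ref{box}. The symbol $t_0$ denotes a sufficiently small positive number.

\subsection{The special unitary groups}

\begin{theorem}\label{thm_su}
If $\ggo=\sug(n)$ with $n\ge3$, then~\eqref{Ein} has a left-invariant Lorentzian solution with $\lambda>0$.
\end{theorem}

\begin{proof}
Use Example~\ref{ex_su} with $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$. The centre $\zg$ is the timelike direction. Write $\Lambda=\sigma-\xi$ with $\xi\in[-1,\frac12]$. Then
\begin{equation}\label{Lam}
\Lambda\ge\tfrac32+\tfrac15t,\qquad \Lambda^2\ge\tfrac{17}4+t-\sigma\ge\tfrac94+\tfrac34t.
\end{equation}

Assume first that $n\ge4$. Take the variables
\[
s_1,s_2\in[\tfrac23,1],\qquad \xi\in[-1,\tfrac12],\qquad t\in\Big[t_0,\frac8{3n_1n_2}\Big]
\]
and the functions $f_{s_1},f_{s_2},\tca,t\bca$. We have $t\le\frac23$ and $\Lambda^2\ge2c$. The ideal $\sug(n_j)$ has $e=(n_j+2)/(2n_j)$. The last hypothesis of Lemma~\ref{lem_w} follows from $n_j(3n_j+10)\ge32$. Thus, $f_{s_1}$ and $f_{s_2}$ have the required signs.

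At $\xi=-1$, we have $\tca\ge1-|z|/4>0$. Lemma~\ref{lem_w} gives $w_j\le0.85\kappa_j$ and $cs_jw_j\le1.172\kappa_j\sqrt{c/2}\le0.96\kappa_j$. Also, $\omega_{\lgo_j}\le\kappa_j/2$ and $\omega_{\lgo_j}+\omega_{\pg_j}\le\kappa_j$. Hence, at $\xi=\frac12$,
\[
\tca\le-\tfrac12+0.905(\kappa_1^2+\kappa_2^2)\le-\tfrac12+0.905\cdot\tfrac{13}{25}<0.
\]
By~\eqref{z}, $t\bca$ tends uniformly to $-\Lambda/(n_1n_2)$ as $t\to0$, so it is negative at $t=t_0$. At the other end, we use $\omega_{\pg_j}\ge\kappa_j/2$, $|z|\le\frac23t$ and $1/\sigma\le\frac12-\frac t{20}$ to obtain
\[
\bca\ge\frac\Lambda{1.27}-\frac38(\Lambda+|z|)-\frac1\sigma\ge0.41\Lambda-\frac12-\frac t5\ge0.115-0.118t>0.
\]
Proposition~\ref{box} and Theorem~\ref{thm_eq} give the desired metric.

If $n=3$, there is one simple ideal, with $\kappa=\frac23$, $e=1$, $\omega_\lgo=\frac16$ and $\omega_\pg=\frac13$. Take $s\in[\frac13,1]$, $\xi\in[-1,\frac12]$, $t\in[t_0,2]$ and the functions $f_s,\tca,t\bca$. By~\eqref{Lam}, $\Lambda^2\ge8\kappa\mu c$, so $w\le0.79s/\Lambda\le0.53$. At $s=\frac13$, we have $f_s\ge\frac89-\frac23>0$. At $\xi=-1$, $\tca\ge1-|z|/2>0$. At $\xi=\frac12$, $\tca\le-\frac12+\frac23w<0$. The face $t=t_0$ is treated as before. At $t=2$, we find $f_s=\frac13(1-2s)(2+w^2)$. Thus, $f_s=0$ implies $s=\frac12$ and
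\[
\bca\ge0.84\Lambda-\tfrac14(\Lambda+\sqrt2)-\tfrac1{\sqrt6}>0,
\]
since $\Lambda\ge1.9$.
\end{proof}

The case $n=3$ recovers the existence result of~\cite{Coq21}.

\subsection{The exceptional groups}

\begin{theorem}\label{thm_exc}
If $\ggo$ is exceptional, then~\eqref{Ein} has a left-invariant Lorentzian solution with $\lambda>0$.
\end{theorem}

\begin{proof}
Use Example~\ref{ex_exc} and put $\nu=0$. The vector $e_1$ is timelike. Take the variables
\[
\theta\in[0,\tfrac12],\qquad s\in[\tfrac23,1],\qquad \Lambda\in[\Lambda_0,3],\qquad t\in[t_0,t_1]
\]
and the functions $f_\theta,f_s,\tca,\theta\bca$. For $\G_2$ and $\F_4$, omit $s$ and $f_s$, and define the metric on $\kg'$ by~\eqref{v}. The bounds below show that all the functions are defined and continuous up to $t=0$.

Clearly, $\tca>0$ at $\Lambda=3$. By~\eqref{H}, $\theta\bca$ is negative at $\theta=0$, hence for all small~$\theta$. As $f_\theta=0$ implies $\theta\le\mu t/(2\kappa)$, we obtain the required sign at $t=t_0$. It remains to show that $\tca<0$ at $\Lambda=\Lambda_0$ and that $\bca>0$ when $t=t_1$ and $f_\theta=0$.

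For $\E_6$, $\E_7$ and $\E_8$, set $\Lambda_0=\frac32$ and $t_1=\kappa/\mu\le\frac15$. Lemma~\ref{lem_s} applies to~$\sg$. Lemma~\ref{lem_w} applies to $\kg'$ because $\kappa'\ge\frac12$. At $\Lambda=\frac32$,
\[
\tca\le-\tfrac12+(0.424+0.86\,\omega_\lgo)\kappa'+\tfrac76\kappa^2.
\]
The last two terms add up to less than $0.41$, $0.45$ and $0.493$, respectively. At $t=t_1$,
\[
\bca\ge\frac\Lambda{2\cdot1.27\kappa'}-0.3\Lambda-\frac12\ge0.35\Lambda-\frac12>0.
\]

For $\F_4$, set $\Lambda_0=\frac32$ and $t_1=\kappa/\mu=\frac27$. Lemma~\ref{lem_s} applies again. The constant term in~\eqref{v} is $\frac49-\frac t3>0$, and~\eqref{root} gives $v\le0.53/\Lambda$. At $\Lambda=\frac32$, we obtain $\tca\le-\frac12+0.32+0.06<0$. At $t=t_1$, we obtain $\bca\ge\frac1{2v}-0.3\Lambda-\frac12>0$.

For $\G_2$, set $\Lambda_0=\frac85$ and $t_1=\frac15$. Here $\kappa=\mu=\frac12$. Taking $y_*=1$ in~\eqref{yp} shows that $y\le1$, whence $0\le p\le\theta$. Thus, $f_\theta$ has the required signs. By~\eqref{root}, $0<v\le1.172(\frac16-\frac23t)/\Lambda$. At $\Lambda=\frac85$, we obtain $\tca\le-0.4+0.27+0.08<0$. If $t=\frac15$ and $f_\theta=0$, then $\theta\ge\frac1{15}$ and $H\le\Lambda/(8\theta)<2\Lambda$. Hence,
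\[
\bca\ge\frac1{2v}-2\Lambda-\frac12\ge10\Lambda-\frac12>0.
\]

In each case, Proposition~\ref{box} gives a common zero with $\theta>0$, and therefore $p>0$. Theorem~\ref{thm_eq} completes the proof.
\end{proof}

\subsection{The orthogonal groups}

\begin{theorem}\label{thm_so}
If $\ggo=\sog(n)$ with $n\ge7$, then~\eqref{Ein} has a left-invariant Lorentzian solution with $\lambda>0$.
\end{theorem}

Take $\kg=\sog(4)\oplus\sog(n-4)$, $\mg=\RR^4\otimes\RR^{n-4}$ and $h=\diag(1,1,-1,-1)\otimes\Id$. Write $\sog(4)=\sg\oplus\sg'$. Both ideals have $\kappa=2/(n-2)\le\frac25$, and each line in them has weight~$\kappa/4$. The ideal $\sog(n-4)$ has constant $1-2\kappa$, weight $1-\frac32\kappa$ and $\phi=0$. Choose orthonormal bases $(e_i)$ of $\sg$ and $(e_i')$ of $\sg'$ so that, on~$\mg$,
\begin{equation}\label{e3}
e_3^2=(e_3')^2=-\tfrac\kappa8\Id,\qquad e_3e_3'=-\tfrac\kappa8h.
\end{equation}
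The other four basis vectors anticommute with~$h$. Conditions~\eqref{A1} and~\eqref{A2} hold, but~\eqref{A3} fails: the operator $P$ has the off-diagonal entry $\mu\delta$ between $e_3$ and~$e_3'$. We must therefore allow an off-diagonal entry in~$Y$.

Let $Y$ act by $y_1$ on $e_1$, by $y_2$ on $e_2$, by $w$ on $e_1'$ and $e_2'$, and by $v$ on $\sog(n-4)$. On the remaining plane, let the squared length of $\alpha e_3+\beta e_3'$ be $y\alpha^2+\zeta(\beta+\eta\alpha)^2$. Given $(\theta,s,\nu,\Lambda,t)$, define $y$ and $p$ by~\eqref{yp} and $v$ by~\eqref{v}. Set
\[
\epsilon=\frac p{1-cp},\qquad \eta=\delta\epsilon,\qquad c'=c+\delta^2\epsilon.
\]
Define $w$ and $f_s$ by~\eqref{w} and~\eqref{fs} with $e=1$ and with $c'$ in place of~$c$. Finally, put $\zeta=sw$.

\begin{lemma}\label{lem_so}
Suppose these quantities are defined and $p>0$. The resulting metric is Einstein if $f_\theta$, $f_s$ and the following three functions vanish:
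\begin{align*}
f_\nu&=\Lambda\nu-\mu\zeta\delta^2\epsilon(1+c\epsilon),\\
\tca'&=\Lambda-\sigma+(1-\tfrac32\kappa)cv+\tfrac\kappa4\big((1-\theta+c)y+2w+\zeta(c+\delta^2\epsilon(2+c\epsilon))\big),\\
\bca'&=\frac\kappa{2w}-H+\tfrac12(1-\tfrac32\kappa)v+\tfrac\kappa8\big(y+\zeta(1+\eta^2+2c\epsilon)\big)-\frac1\sigma.
\end{align*}
\end{lemma}

\begin{proof}
The equation on $\sog(n-4)$ is~\eqref{v}. On $\sog(4)$, we use Remark~\ref{rem_var}. Consider the group generated by the rotations of $\sg'$ about $e_3'$, the half-turn of $\sg$ about $e_3$, and the simultaneous half-turn about $e_1$ and~$e_1'$. It preserves $P$ and $\Phi$, and the symmetric operators it fixes have exactly the form described above. On such operators,
\[
\fca=\fca_0+\frac{4\kappa}w-2\mu\Big(w+\frac tw\Big)
-\zeta\Big(\frac\kappa{w^2}+\frac{\kappa\eta^2}q+\mu(c+2\delta\eta+c\eta^2)\Big)+\Lambda\log(w^2\zeta).
\]
Since $\kappa/q=-\mu/p$, the derivative in $\eta$ vanishes at $\eta=\delta\epsilon$. The factor multiplying $\zeta$ then equals $\kappa/w^2+\mu c'$. Hence, the derivatives in $\zeta$ and $w$ vanish by the definition of $w$ and the equality $f_s=0$. The derivatives in $u$ and $y$ vanish by~\eqref{yp} and~\eqref{ftheta}. Finally, $q\,\partial_q\fca=\Lambda\nu+\zeta\kappa\eta^2/q=f_\nu$.

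In~\eqref{Ric_m}, the terms with $1/y_a$ vanish when $E_a$ commutes with~$h$. The remaining terms are linear in~$Y$. By~\eqref{e3}, the two equations on $\mg$ are thus those in the proof of Theorem~\ref{thm_eq}, with diagonal entries $y+\zeta\eta^2$ and $\zeta$ for $e_3$ and $e_3'$, and with the additional term $(-1)^j\kappa\zeta\eta/(2x_j^2)$. Their mean and difference give $\tca'=0$ and $\bca'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_so}]
Take the variables
\[
\theta\in[0,\tfrac12],\quad s\in[\tfrac12,1],\quad \frac{\Lambda^2\nu}{\kappa^2}\in[0,\tfrac35],\quad
\Lambda\in[1+\tfrac32\kappa,3],\quad t\in\Big[t_0,\frac\kappa\mu\Big]
\]
and the functions $f_\theta,f_s,f_\nu,\tca',\theta\bca'$. Lemma~\ref{lem_s} gives the signs of $f_\theta$ and the bound $p\le\frac13$. As $t\le\frac23$, we have
\[
c\le\tfrac43,\qquad \delta^2\le\tfrac76t,\qquad 0\le\epsilon\le\tfrac35,\qquad c'\le\tfrac95,\qquad \mu c'\le1+\tfrac15\kappa.
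\]
The last inequality implies $\Lambda^2\ge\frac{16}3\kappa\mu c'$. By~\eqref{root} and Lemma~\ref{lem_s},
\[
w\le\frac{4\kappa s}{3\Lambda},\qquad \mu w^2\le0.18\kappa.
\]
Equation~\eqref{v} reads $2\kappa cv^2-\Lambda v+1-2\kappa=0$. The number $y_*=1-\frac32\kappa$ satisfies $cy_*\le1$ and $(1-2\kappa)/y_*\le1-\frac\kappa2$. Thus, $v$ is real, $cv\le1$, and
\begin{equation}\label{vb}
\frac{1-2\kappa}\Lambda\le v=\frac{1-2\kappa}{\Lambda-2\kappa cv}\le\frac{1-2\kappa}{1-\kappa/2}\le1-\tfrac32\kappa-\tfrac34\kappa^2.
\end{equation}

Now $f_s=2\kappa(1-s)-\mu t-\mu w^2(c's-1)$ is positive at $s=\frac12$ and negative at $s=1$. Where it vanishes,
\begin{equation}\label{ts}
\mu t\le2.18\kappa(1-s).
\end{equation}
If $f_\theta=0$, then $\epsilon>0$, so $f_\nu<0$ at $\nu=0$. On the opposite face, $f_\nu>0$, because~\eqref{ts} and $s^2(1-s)\le\frac4{27}$ give
\[
\mu\zeta\delta^2\epsilon(1+c\epsilon)\le\frac43\cdot\frac76\cdot2.18\cdot\frac4{27}\cdot1.08\,\frac{\kappa^2}\Lambda<0.55\,\frac{\kappa^2}\Lambda.
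\]

Clearly, $\tca'>0$ at $\Lambda=3$. Let $\Lambda=1+\frac32\kappa$. We have $c+\delta^2\epsilon(2+c\epsilon)\le1+\frac52t$ and $\kappa/\Lambda\le\frac14$. Therefore, the last term of $\tca'$ is at most $\kappa(\frac23+\frac5{16}t)$. By~\eqref{vb},
\[
(1-\tfrac32\kappa)v\le1-3\kappa+\tfrac32\kappa^2+\tfrac98\kappa^3\le1-2.22\kappa.
\]
Using $\sigma\ge2+\frac t5$ and $t\le\frac53\kappa$, we conclude that
\[
\tca'\le\kappa\big(-\tfrac56+\tfrac32\kappa+\tfrac98\kappa^2\big)+t\big(\tfrac3{10}-\tfrac34\kappa\big)
\le\kappa\big(-\tfrac13+\tfrac14\kappa+\tfrac98\kappa^2\big)<0.
\]

The face $t=t_0$ is treated as in Theorem~\ref{thm_exc}. Suppose $\mu t=\kappa$ and $f_\theta=f_s=0$. Then $H\le0.3\Lambda$, and~\eqref{ts} gives $s\le0.542$, so $\kappa/(2w)\ge0.69\Lambda$. Hence,
\[
\bca'\ge0.39\Lambda+\frac{(1-\frac32\kappa)(1-2\kappa)}{2\Lambda}-\frac12.
\]
This is positive if $\Lambda\ge1.3$. Otherwise, $\kappa\le\frac15$, and the right-hand side is at least $0.39+0.16-0.5>0$. Proposition~\ref{box} and Lemma~\ref{lem_so} finish the proof.
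\end{proof}

\subsection{The symplectic groups}

\begin{theorem}\label{thm_sp}
If $\ggo=\spg(n)$ with $n\ge2$, then~\eqref{Ein} has a left-invariant Lorentzian solution with $\lambda>0$.
\end{theorem}

Regard $\ggo$ as the skew-Hermitian quaternionic matrices. Let $\tg$, $\mg_1$ and $\mg_2$ consist of the real diagonal matrices multiplied by $\mathbf i$, $\mathbf j$ and $\mathbf k$, respectively. Write $\tg=\zg\oplus\tg'$ with $\zg=\RR\,\mathbf i\Id$. Let $\ag$ and $\bg$ be the sums of the real root spaces for the roots $\varepsilon_k-\varepsilon_l$ and $\varepsilon_k+\varepsilon_l$, $k<l$. Then
\[
\ggo=\zg\oplus\tg'\oplus\ag\oplus\bg\oplus\mg_1\oplus\mg_2.
\]
Consider the finite group generated by the permutation matrices, $\diag(\mathbf i,1,\ldots,1)$ and~$\mathbf j\Id$. The six summands are irreducible and pairwise inequivalent under this group. Let $A$ act on them by $z,\tau,a,1,x_1,x_2$. The Ricci operator is then scalar on each summand.

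In this subsection, we no longer require $x_1x_2=1$. Instead, set
\[
x_1x_2=x^2,\quad x_1+x_2=\sigma x,\quad \sigma=\sqrt{4+t},\quad L=(n+1)\Lambda,\quad \bar y=\frac{z+(n-1)\tau}n.
\]

\begin{lemma}\label{lem_sp}
For $t>0$, equation~\eqref{Ein} is equivalent to
\begin{equation}\label{ztau}
L=\Big(\frac2{x^2}+n-1\Big)z-\frac{2t}z=\frac{N\tau}{2a^2}-\frac{2t}\tau,\qquad N:=n+a^2\Big(n-2+\frac4{x^2}\Big),
\end{equation}
together with $L=R_\ag=R_\bg=R_\mg$ and $\dca=0$, where
\begin{align*}
aR_\ag&=\frac{n+2}2+\frac{n-2}2a^2+4-\sigma\Big(x+\frac{1-a^2}x\Big)-\frac\tau a,\\
R_\bg&=6+\tau-2\bar y+(n-2)(2-a)-\frac\sigma a\Big(x-\frac{1-a^2}x\Big),\\
R_\mg&=\frac{2\sigma}x-\frac{2\bar y}{x^2}+\frac{(n-1)\sigma}{2a}\Big(x-\frac{(1-a)^2}x\Big),\\
\dca&=\frac\sigma z+\frac{(n-1)\sigma}\tau-\frac nx+n(n-1)\frac{x^2+(1-a)^2}{4ax}.
\end{align*}
\end{lemma}

\begin{proof}
As in~\cite{WZ86}, we sum the numbers $c_{ijk}^2$ over triples of summands. Denote $n+1$ times these sums by square brackets. Up to permutation, the non-zero ones are
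\begin{gather*}
[\zg\mg_1\mg_2]=1,\qquad [\tg'\mg_1\mg_2]=[\zg\bg\bg]=n-1,\qquad [\tg'\ag\ag]=[\mg_j\ag\bg]=\tfrac12n(n-1),\\
[\tg'\bg\bg]=\tfrac12(n-1)(n-2),\qquad [\ag\ag\ag]=[\ag\bg\bg]=\tfrac12n(n-1)(n-2).
\end{gather*}
Those involving $\zg$ or $\tg'$ are sums of squares of roots. The value of $[\ag\ag\ag]$ follows from the ratio $n/(2n+2)$ of the Killing forms of $\sug(n)$ and~$\spg(n)$. The others are determined by $\sum_{j,k}c_{ijk}^2=1$.

Substitute these values into~\eqref{Ric} and multiply the Ricci eigenvalues by $4(n+1)$. We obtain the two expressions in~\eqref{ztau} on $\zg$ and $\tg'$, and $R_\ag$ and $R_\bg$ on $\ag$ and~$\bg$. The values on $\mg_1$ and $\mg_2$ have mean $R_\mg$ and difference $4(x_1-x_2)\dca/(nx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sp}]
Put $x=1+\frac12a\xi$ and take the variables
\[
L\in\big[\tfrac54(n+1),\tfrac52(n+1)\big],\qquad \xi\in[-1,1],\qquad a\in[a_0,\tfrac12],\qquad t\in[0,1],
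\]
where $a_0>0$ is small. Define $z\le0$ and $\tau>0$ by~\eqref{ztau}, with $z=0$ when $t=0$. We use the continuous functions
\[
f_1=(n+1)L-(n-1)R_\bg-2R_\mg,\quad f_2=R_\mg-R_\bg,\quad f_3=L-R_\ag,\quad f_4=|z|\dca.
\]
On the box, $\frac34\le x\le\frac54$ and $n(1+a^2)\le N\le1.25n+1.28\le n^2$. By~\eqref{ztau},
\begin{equation}\label{bounds}
|z|\le\frac{2t}L\le\frac{8t}{15},\qquad
\max\Big\{\frac{2La^2}N,\frac{2at}n\Big\}\le\tau\le\frac{2L}{5n}+\frac{2t}L.
\end{equation}

We begin with $f_1=(n+1)L-U$, where
\[
U=(n-1)\big(2n+2-(n-2)a+\tau-2\bar y\big)+\frac{2\sigma\big((n-1)(1-a)+2\big)}x-\frac{4\bar y}{x^2}.
\]
The coefficients of $\tau$ and $z$ in $U$ are negative. At $L=\frac52(n+1)$, we have $|z|\le\frac4{15}$. Since $x\ge1-\frac a2$,
\[
U\le2(n^2-1)+2\sqrt5\,(n+\tfrac43)+4.56|z|\le2n^2+4.48n+5.2<\tfrac52(n+1)^2.
\]
At $L=\frac54(n+1)$, estimate~\eqref{bounds} gives $(n-1)\tau/n\le\frac45$, so
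\[
U\ge(n-1)(1.5n+4.6)-0.8(n-2)+\frac8x-\frac{3.2}{x^2}\ge1.5n^2+2.3n+1>\tfrac54(n+1)^2.
\]

Next,
\begin{align*}
f_2={}&\frac\sigma x\Big(2+\frac{x^2-1+a^2}a+(n-1)\frac{x^2-(1-a)^2}{2a}\Big)\\
&-6-(n-2)(2-a)-\tau+2\bar y\Big(1-\frac1{x^2}\Big).
\end{align*}
At $\xi=1$, we have $\frac\sigma x(\frac32-\frac38a)\ge2-a$ and $0\le1-x^{-2}\le0.36$. Hence, by~\eqref{bounds},
\[
f_2\ge\sigma\,\frac{4.5+0.875a}{1+a/2}-6-\tau-0.36|z|\ge3.95\Big(2+\frac t5\Big)-7.5-0.73t>0.
\]
At $\xi=-1$, we have $\frac\sigma x(\frac12-\frac38a)\le2-a$ and $0\le x^{-2}-1\le\frac{14}9a$. Hence,
\[
f_2\le\sigma\,\frac{1.5+0.875a}{1-a/2}-6-\tau+\frac{28a|z|}{9n}\le5.78-6<0.
\]

As $a\to0$, we have $La\to0$, $x\to1$ and $\tau/a\to2\sqrt{t/n}$, uniformly in the other variables. The limit of $aR_\ag$ is therefore at least $6-2\sqrt5-\sqrt2>0$. Thus, $f_3<0$ at $a=a_0$. At $a=\frac12$, we have $\tau/a\ge L/N\ge0.99$. The inequality $x+(1-a^2)/x\ge2\sqrt{1-a^2}$ gives
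\[
aR_\ag\le0.625n+1.29-0.99<La,
\]
so $f_3>0$.

Finally, $f_4=-2$ at $t=0$. Suppose $t=1$ and $f_3=0$, and write $s=\tau/a$. Since $\sqrt{1-a^2}\ge1-0.536a^2$, the formula for $R_\ag$ and~\eqref{ztau} give
\begin{equation}\label{La}
La\le\frac n2+0.53+\Big(\frac n2+1.4\Big)a^2-s,\qquad La=\frac{Ns}2-\frac2s.
\end{equation}
Using the first relation if $s\ge\frac65$ and the second otherwise, we obtain
\[
La\le\max\{0.625n-0.32,\ 0.75n-0.89\}<n-1.
\]
As $N\ge n$, the second relation now shows that $s<2$. If $n\ge3$, then $La\le0.8(n-1)$, and consequently $n(1-a)\ge2$. If $n=2$, then $a\le\frac14$, and repeating the argument with this bound in~\eqref{La} gives $La\le0.61$. In both cases, the two positive terms of $\dca$ add up to at least
\[
\frac{(n-1)\big(\sqrt5+n(1-a)\big)}{2a}>2.6L.
\]
On the other hand,~\eqref{ztau} and~\eqref{bounds} imply $1/|z|\le L/2+(n+\frac{23}9)/L\le L/2+1.22$. Also, $n/x\le\frac{16}{15}L-\frac43$. Since $L\ge\frac{15}4$,
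\[
\frac\sigma{|z|}+\frac nx\le2.19L+1.4<2.6L.
\]
Thus, $f_4>0$. Proposition~\ref{box} gives a common zero with $t>0$, hence with $z<0$. By Lemma~\ref{lem_sp}, it defines a Lorentzian Einstein metric.
\end{proof}

\subsection{Summary}

We can now state the classification.

\begin{theorem}\label{main}
Let $G$ be a compact connected simple Lie group. The following are equivalent:
\begin{enumerate}
\item $G$ admits a left-invariant Lorentzian Einstein metric.
\item $G$ admits such a metric with positive Einstein constant.
\item $\dim G>3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement~1 implies statement~3 by Proposition~\ref{prop_su2}. If $\dim G>3$, then $\ggo$ is $\sug(n)$ with $n\ge3$, $\spg(n)$ with $n\ge2$, $\sog(n)$ with $n\ge7$, or exceptional. Theorems~\ref{thm_su}, \ref{thm_exc}, \ref{thm_so} and~\ref{thm_sp} then give statement~2, which implies statement~1.
\end{proof}

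In particular, Lorentzian Einstein metrics exist on $\SO(5)$ and $\G_2$, the other two groups considered in~\cite{GLP11}.

\section{The case where $G$ is semisimple}\label{sec_ss}

\begin{proposition}
Let $G$ be a non-trivial compact connected semisimple Lie group. If $\ggo$ is not isomorphic to $\sug(2)^k$ with $k\le10$, then $G$ admits a left-invariant Lorentzian Einstein metric with $\lambda>0$.
\end{proposition}

\begin{proof}
A suitably scaled bi-invariant Riemannian metric on a compact semisimple group has any given positive Einstein constant. Taking products and using Theorem~\ref{main}, we may assume $\ggo=\sug(2)^k$ with $k\ge11$.

Choose an oriented orthonormal basis $e_1,e_2,e_3$ in each factor. With $x_1,x_2,\sigma,t$ as in Section~\ref{sec_eq}, let $A$ act by $x_1$ on every $e_1$ and by $x_2$ on every~$e_2$. On the span of the vectors $e_3$, let it act by $z$ on their sum and by $\tau$ on the orthogonal complement. Put $\bar y=(z+(k-1)\tau)/k$. By~\eqref{Ric}, the Einstein equation is equivalent to
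\[
\Lambda=z-\frac tz=\tau-\frac t\tau=\sigma-\bar y,\qquad \frac1k\Big(\frac1z+\frac{k-1}\tau\Big)=\frac1\sigma.
\]
Set $\Lambda=2/\sigma$, and let $z<0<\tau$ be the roots $\sigma^{-1}\mp\sqrt{\sigma^{-2}+t}$ of $y^2-\Lambda y-t$. Both remaining conditions reduce to $\bar y=\sigma-2/\sigma$, that is, to
\[
\frac{\sigma^2-3}{\sqrt{\sigma^4-4\sigma^2+1}}=\frac{k-2}k.
\]
The left-hand side equals $\sqrt{2/3}<\frac9{11}$ at $\sigma^2=5$ and tends to~1 as $\sigma\to\infty$. Hence, a solution exists for every $k\ge11$.
\end{proof}

\begin{remark}
Our arguments do not decide the cases $\ggo=\sug(2)^k$ with $2\le k\le10$. For $k=2$, there is no solution with $\lambda=0$; see~\cite{RF26}.
\end{remark}

\end{document}
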